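# A short construction of the genealogy-valued Feller diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Depperschmidt and Greven proved that the martingale problem for the evolving genealogy of Feller's branching diffusion is well posed, and that its solution is a continuous strong Markov process depending continuously on its initial state. We give a short, elementary proof of the full theorem. We write down the transition kernel and compute its moments. A recursion for these moments gives the generator, the semigroup property and uniqueness. Kolmogorov's criterion gives the paths, and shows in addition that they are Hölder continuous of every order below 1/3 at positive times.

## 1. Introduction

### 1.1 The theorem

Let $\mathbb U$ be the set of complete separable ultrametric spaces $\mathfrak u=(U,r,\mu)$ carrying a finite Borel measure, up to measure-preserving isometry of the supports. Write $|\mathfrak u|=\mu(U)$. The Gromov–Prohorov distance $d(\mathfrak u,\mathfrak u')$ is the infimum of those $\eta>0$ for which the two spaces embed isometrically in a common complete separable metric space so that
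$$\mu(A)\le\mu'(A^\eta)+\eta\quad\text{and}\quad\mu'(A)\le\mu(A^\eta)+\eta\qquad\text{for all closed }A.$$
Here $A^\eta$ is the open $\eta$-neighbourhood of $A$.

A *test function of degree $n\ge0$* is a bounded continuous function $\varphi$ of a nonnegative matrix $(r_{ij})_{1\le i<j\le n}$. For $n\le1$ it is a constant. It defines the *polynomial*
$$\Phi_\varphi(\mathfrak u)=\int_{U^n}\varphi\big((r(z_i,z_j))_{i<j}\big)\,\mu^{\otimes n}(dz).$$

Fix $b>0$. For $k<l$, let $\varphi^{kl}$ be the test function of degree $n-1$ obtained from $\varphi$ by setting $z_l=z_k$. Define
$$S_h\varphi\big((r_{ij})\big)=\varphi\big((r_{ij}+2h)\big),\qquad \nabla\varphi=2\sum_{i<j}\frac{\partial\varphi}{\partial r_{ij}},\qquad K\varphi=b\sum_{k<l}\varphi^{kl}.$$
For $\varphi\in C_b^1$ we have $\partial_hS_h\varphi=S_h\nabla\varphi=\nabla S_h\varphi$. The generator is
$$\Omega\Phi_\varphi=\Phi_{\nabla\varphi}+\Phi_{K\varphi},\qquad\varphi\in C_b^1,$$
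extended linearly. This is the operator $\Omega^\uparrow$ of [4]. There the second term is written as an integral over $n$ points divided by $|\mathfrak u|$. Integrating out the unused point $z_l$ removes the denominator.

A law on the Skorohod space $D([0,\infty),\mathbb U)$ is a *solution* of the martingale problem if, for every $F=\Phi_\varphi$ with $\varphi\in C_b^1$,
$$M^F_t=F(X_t)-F(X_0)-\int_0^t\Omega F(X_s)\,ds$$
is a martingale in the canonical filtration. It is a *local solution* if these processes are local martingales.

**Theorem.**

1. For every $\mathfrak u\in\mathbb U$ there is exactly one solution $P_{\mathfrak u}$ with $X_0=\mathfrak u$.
2. The law $P_{\mathfrak u}$ is carried by continuous paths and has the strong Markov property. The map $\mathfrak u\mapsto P_{\mathfrak u}$ is weakly continuous.
3. For every probability measure $\nu$ on $\mathbb U$, the law $P_\nu=\int P_{\mathfrak u}\,\nu(d\mathfrak u)$ is the unique local solution with initial law $\nu$. It has the Feller property: $\nu\mapsto E_\nu f(X_t)$ is weakly continuous for every $f\in C_b(\mathbb U)$ and $t\geq 0$.
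4. Almost surely, $X$ is locally $\gamma$-Hölder on $(0,\infty)$ with respect to $d$, for every $\gamma<1/3$.

Parts 1–3 are the main theorem of Depperschmidt and Greven [4, Theorem 1]. Part 4 appears to be new.

### 1.2 Previous work

The only earlier proof of parts 1–3 that I know is the one in [4]. It follows the scheme of Greven, Pfaffelhuber and Winter [11] for Fleming–Viot genealogies.

- Existence comes from a limit of $\mathbb U$-valued Galton–Watson processes. Their construction, tightness and generator convergence are taken from Glöde's thesis [9].
- Two further approximations remove cutoffs near zero and infinite mass.
- Path continuity is deduced with the help of the Fleming–Viot theory.
- Uniqueness and the Feller property come from a Feynman–Kac duality with a Kingman coalescent carrying a distance matrix.

Related processes have been constructed by particle approximation [14] and by lookdown methods [1, 12]. Depperschmidt, Greven and Pfaffelhuber [6] showed that existence follows from duality once one has a kernel with the prescribed moments. They left the genealogy-valued case to future work. Their result on path regularity assumes a compact state space, whereas $\mathbb U$ is not even locally compact.

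### 1.3 What is new

The proof below uses no particle system, compactness criterion in $\mathbb U$, dual process, Fleming–Viot process or excursion theory. It rests on two observations.

- Graft a Poisson number of random combs onto the initial space. The moments of the result are sums over labelled graphs, and contracting the lowest edge gives the integrated forward equation for $\Omega$ (Lemma 2).
- At a positive time the population consists of about $1/\varepsilon$ families of diameter at most $2\varepsilon$. In a further time $\varepsilon^3$, the mass of each changes by about $\varepsilon^2$. So the state moves by about $\varepsilon$ in the *complete* metric $d$, and Kolmogorov's criterion applies directly (Lemma 4).

Several ingredients are known. The comb is Popovic's Brownian coalescent point process [16], in the metric form of Lambert and Uribe Bravo [15]. Its moments appear in [2, 8]. The Poisson cluster form of the marginals is derived in [4, Theorem 4] as a consequence of well-posedness, and we reverse that order. Recursive moment equations are classical for superprocesses [3]. Lemma 1 is the method of moments for metric measure spaces [5, 7], and its proof borrows a weighting argument from [7]. Everything we need about these ingredients is proved below.

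### 1.4 What is quoted

We use one fact about the state space, which is also the starting point of [4].

**(A)** The space $(\mathbb U,d)$ is complete and separable, and $\mathfrak u_m\to\mathfrak u$ if and only if $\Phi_\varphi(\mathfrak u_m)\to\Phi_\varphi(\mathfrak u)$ for every test function $\varphi$. See [10], and [9, §2.4] or [7, §2.1] for finite measures.

Otherwise we use only textbook probability. This includes the following two criteria for processes with values in a complete separable metric space. We write $w_I(\delta)$ for the modulus of continuity of a path on an interval $I$.

**(B)** Suppose that $E\,d(Y_s,Y_t)^p\le C|t-s|^{1+c}$ on a compact interval $I$, where $p\ge1$ and $c>0$. Then $Y$ has a continuous modification. For $\gamma<c/p$, the $p$th moment of its $\gamma$-Hölder constant is bounded in terms of $C,c,p,\gamma,I$ only. See [13, Theorem 3.23] and [17, Theorem I.2.1].

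**(C)** Let $P,P_1,P_2,\dots$ be laws of continuous processes. Suppose that the finite-dimensional distributions of $P_m$ converge to those of $P$, and that $\lim_{\delta\to0}\limsup_mP_m(w_{[0,T]}(\delta)>\eta)=0$ for all $T,\eta>0$. Then $P_m\Rightarrow P$ for the topology of locally uniform convergence. See [13, Chapter 16].

## 2. Moments determine laws

Call a test function *smooth* if it has bounded derivatives of all orders. Let $\mathcal A$ be the linear span of the polynomials with smooth test functions. By Fubini's theorem $\mathcal A$ is an algebra. It is stable under $\Omega$, and each of its elements is bounded in absolute value by some $C(1+|\mathfrak u|)^n$.

Let $F_0=1,\ F_1=|\cdot|,\ F_2,\dots$ enumerate the polynomials with $\varphi=\exp(-\sum_{i<j}k_{ij}r_{ij})$, where the $k_{ij}$ are nonnegative integers. In each degree these functions determine weak convergence of finite measures on matrices: substitute $x_{ij}=e^{-r_{ij}}$ and use Weierstrass' theorem. Hence, by (A),
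$$\mathfrak u\mapsto(F_j(\mathfrak u))_{j\ge0}\quad\text{is a homeomorphism of $\mathbb U$ onto a subset of }\mathbb R^{\mathbb N}.\tag{1}$$

Write $\pi F=\int F\,d\pi$. Call a probability measure $\pi$ on $\mathbb U$ *light* if $\pi(e^{\lambda|\cdot|})<\infty$ for some $\lambda>0$.

**Lemma 1.** *Let $\pi$ be light. If probability measures $\pi_m$ integrate every $F\in\mathcal A$ and satisfy $\pi_mF\to\pi F$, then $\pi_m\Rightarrow\pi$. In particular, no other probability measure agrees with $\pi$ on $\mathcal A$.*

*Proof.* Fix $F\in\mathcal A$, and consider the images of the measures $F^2\pi_m$ and $F^2\pi$ under the mass map $|\cdot|$. Their moments converge, because $F^2|\cdot|^k\in\mathcal A$. The image of $F^2\pi$ has an exponential moment. By the classical method of moments the images converge weakly, so
$$\pi_m\big(F^2e^{-k|\cdot|}\big)\to\pi\big(F^2e^{-k|\cdot|}\big),\qquad k\ge0.$$
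Since $4F=(F+1)^2-(F-1)^2$, the same holds with $F$ in place of $F^2$.

Thus all mixed moments of the bounded functions $G_j=F_je^{-|\cdot|}$ converge. The map $G=(G_j)_{j\ge0}$ takes values in a compact product of intervals, so $G_*\pi_m\Rightarrow G_*\pi$ by Stone–Weierstrass. As $F_j=G_j/G_0$, (1) shows that every open subset of $\mathbb U$ is the preimage under $G$ of an open set. The portmanteau theorem gives $\pi_m\Rightarrow\pi$. ∎

## 3. The transition kernel

Put $\beta=b/2$ and fix $t>0$.

**The comb.** Take a Poisson process on $(0,\infty)^2$ with intensity $dx\,dh/(\beta h^2)$. Call a point $(x,h)$ a tooth of height $h$ at position $x$. For $x<y$, let $H(x,y)=H(y,x)$ be the height of the tallest tooth in $(x,y]$, and put $H(x,x)=0$. Then
$$P\big(H(x,y)\le h\big)=e^{-|y-x|/(\beta h)}.\tag{2}$$
Let $L$ be the position of the first tooth higher than $t$. It is exponential with mean $\beta t$. The *comb of depth $t$* is $[0,L)$ with Lebesgue measure and the pseudo-ultrametric $2H$. Its diameter is at most $2t$. It is totally bounded, since only finitely many of its teeth exceed any given positive height.

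**The forest.** Given $\mathfrak u=(U,r,\mu)$, let $z_1,\dots,z_N$ be the points, with multiplicity, of a Poisson process on $U$ with intensity $\mu/(\beta t)$. Attach to each index $i$ an independent comb of depth $t$, and call $z_i$ the *ancestor* of the points of that comb. Put points of different combs $i\ne j$ at distance $2t+r(z_i,z_j)$.

This defines a pseudo-ultrametric on the disjoint union of the combs. Identifying points at distance zero and completing gives an element of $\mathbb U$, the *$t$-forest over $\mathfrak u$*. It is the null space if $N=0$. It is measurable by (1) and Fubini's theorem. Let $Q_t(\mathfrak u,\cdot)$ be its law, and put $Q_0(\mathfrak u,\cdot)=\delta_{\mathfrak u}$.

For a Borel set $B\subset U$, the total mass $Z_B$ of the combs with ancestor in $B$ is a Poisson sum of exponential variables. Hence
$$E\,e^{\lambda Z_B}=\exp\Big(\frac{\lambda\,\mu(B)}{1-\beta t\lambda}\Big),\qquad\lambda<\frac1{\beta t}.\tag{3}$$
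In particular $Q_t(\mathfrak u,\cdot)$ is light.

**Moments of a comb.** For $m\ge1$ and bounded measurable $f$,
$$\frac1{\beta t}\,E\int_{0<x_1<\dots<x_m<L}f\big(H(x_1,x_2),\dots,H(x_{m-1},x_m)\big)\,dx=\beta^{m-1}\int_{[0,t]^{m-1}}f(h)\,dh.\tag{4}$$
To see this, put $x_0=0$ and $h_j=H(x_{j-1},x_j)$. The $h_j$ are independent, and $x_m<L$ means that all of them are at most $t$. The integral of (2) over the gap $y-x\in(0,\infty)$ equals $\beta h$. So integrating the law of $h_j$ over the $j$th gap gives the measure $\beta\,dh_j$. Finally, $h_1$ does not occur in $f$, and it contributes the factor $\beta t$.

**Moments of the forest.** Let $\mathcal G_n$ be the set of directed graphs on $\{1,\dots,n\}$ whose components are directed paths. A single vertex counts as a path. A *labelling* of such a graph gives each edge $e$ a height $h_e\in[0,t]$ and each path $c$ a point $z_c\in U$. It defines a matrix $\rho$, with zero diagonal, by
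$$\rho_{ij}=\begin{cases}2\max\{h_e: e\text{ lies between }i\text{ and }j\}&\text{if $i\neq j$ lie on the same path,}\\ 2t+r(z_c,z_{c'})&\text{if $i,j$ lie on different paths }c,c'.\end{cases}$$
For every test function $\varphi$ of degree $n$,
$$Q_t\Phi_\varphi(\mathfrak u)=\sum_{\Gamma\in\mathcal G_n}\int\varphi(\rho)\prod_{\text{edges }e}\beta\,dh_e\prod_{\text{paths }c}\mu(dz_c).\tag{5}$$

Indeed, almost every sample of $n$ points from the combs consists of distinct points. Draw an edge from each sample point to the next sample point on its right in the same comb. This gives a graph $\Gamma\in\mathcal G_n$, and we split $\Phi_\varphi$ according to $\Gamma$. If $\Gamma$ has $k$ paths, its contribution is a sum over $k$-tuples of distinct combs. By the factorial moment formula for a Poisson process, the expected sum is an integral against $(\mu/(\beta t))^{\otimes k}$ with $k$ independent combs. Applying (4) to each comb gives (5).

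As a function of $\mathfrak u$, each term of (5) is a polynomial. So Lemma 1 shows that $Q_t(\mathfrak u,\cdot)$ does not depend on the representative of $\mathfrak u$, and that it is weakly continuous in $\mathfrak u$. Thus $Q_t$ is a Markov kernel, and
$$Q_t\,C_b(\mathbb U)\subset C_b(\mathbb U).\tag{6}$$
By (3), $\pi Q_t$ is light whenever $\pi$ is. Taking $\varphi=1$ in (5) gives
$$Q_t\big(|\cdot|^n\big)(\mathfrak u)\le C_n(|\mathfrak u|+t)^n.\tag{7}$$

**Lemma 2.** *For every test function $\varphi$ and every $t\ge0$,*
$$Q_t\Phi_\varphi=\Phi_{S_t\varphi}+\int_0^tQ_s\Phi_{KS_{t-s}\varphi}\,ds.\tag{8}$$

*Proof.* The graph without edges contributes $\Phi_{S_t\varphi}$ to (5). For any other graph, almost every labelling has a unique lowest edge. Let its endpoints be $k<l$ and its height be $h$. Contract this edge to a vertex named $k$, and subtract $h$ from all other heights. The result is a graph on $\{1,\dots,n\}\setminus\{l\}$ with a labelling for time $t-h$. Let $\rho'$ be its matrix.

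For fixed $k,l,h$ and a fixed direction of the edge, this operation is a measure-preserving bijection onto all such labelled graphs. For $i\ne j$ we have $\rho_{ij}=2h+\rho'_{ij}$, where the index $l$ is read as $k$ on the right. Therefore $\varphi(\rho)=(S_h\varphi)^{kl}(\rho')$.

The two directions together carry the weight $2\beta\,dh=b\,dh$. By (5) in degree $n-1$, the graphs with an edge contribute $\int_0^tQ_{t-h}\Phi_{KS_h\varphi}\,dh$. ∎

## 4. The forward equation and uniqueness

Say that probability measures $(\pi_t)_{t\ge0}$ on $\mathbb U$ solve the *forward equation* if each moment $\pi_t(|\cdot|^n)$ is locally bounded in $t$ and
$$\pi_tF=\pi_0F+\int_0^t\pi_s\Omega F\,ds\qquad\text{for all }F\in\mathcal A.$$

**Lemma 3.**

*(a) For $\varphi\in C_b^1$, we have $Q_t\Phi_\varphi=\Phi_\varphi+\int_0^tQ_s\Omega\Phi_\varphi\,ds$.*

*(b) If $(\pi_t)$ solves the forward equation and $\pi_0$ is light, then $\pi_t=\pi_0Q_t$.*

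*Proof.* (a) By (5) and dominated convergence, the integrand in (8) and its $t$-derivative are continuous in $(s,t)$. Differentiating (8) gives
$$\partial_tQ_t\Phi_\varphi=\Big(\Phi_{S_t\nabla\varphi}+\int_0^tQ_s\Phi_{KS_{t-s}\nabla\varphi}\,ds\Big)+Q_t\Phi_{K\varphi}.$$
By (8) again, the bracket equals $Q_t\Phi_{\nabla\varphi}$.

(b) For smooth $\varphi$, put $g(s,h)=\pi_s\Phi_{S_h\varphi}$. The functions $\pi_s\Phi_{\nabla S_h\varphi}$ and $\pi_s\Phi_{KS_h\varphi}$ are continuous in $s$ by the forward equation. They are Lipschitz in $h$, locally uniformly in $s$, by the moment bound. Hence $g$ is $C^1$, with
$$\partial_hg=\pi_s\Phi_{\nabla S_h\varphi},\qquad\partial_sg=\partial_hg+\pi_s\Phi_{KS_h\varphi}.$$
Integrating along the segment $s+h=t$ gives
$$\pi_t\Phi_\varphi=\pi_0\Phi_{S_t\varphi}+\int_0^t\pi_s\Phi_{KS_{t-s}\varphi}\,ds.$$
By (8), the measures $\pi_0Q_t$ satisfy the same recursion. The operator $K$ lowers the degree and vanishes in degrees $0$ and $1$. By induction on the degree, $\pi_t$ and $\pi_0Q_t$ agree on $\mathcal A$. Since $\pi_0Q_t$ is light, Lemma 1 shows that they are equal. ∎

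By (a) and (7), the measures $\pi_t=Q_{s+t}(\mathfrak u,\cdot)$ solve the forward equation. So (b) gives the semigroup property
$$Q_{s+t}=Q_sQ_t.\tag{9}$$

**Proof of uniqueness in parts 1 and 3.** Let $P$ be a local solution with initial law $\nu$. We show that $X$ is Markov under $P$ with transition kernels $Q_t$. This determines the finite-dimensional distributions, and hence $P$.

Conditioning on the time-zero event $\{|X_0|\le R\}$ preserves local martingales, and these events exhaust the space as $R\to\infty$. We may therefore assume that $|X_0|\le R$.

We have $\Omega|\cdot|^n=b\binom n2|\cdot|^{n-1}$ for $n\ge1$. Localization, optional stopping and Fatou's lemma give, for every stopping time $\tau\le T$,
$$E|X_\tau|^n\le R^n+b\binom n2\int_0^TE|X_s|^{n-1}\,ds.$$
By induction, $\sup_{\tau\le T}E|X_\tau|^n<\infty$ for every $n$. For $F\in\mathcal A$, the variables $M^F_\tau$ with $\tau\le T$ are therefore bounded in $L^2$. So $M^F$ is a true martingale.

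Consequently, for every $s\ge0$ and every $A\in\sigma(X_v:v\le s)$ with $P(A)>0$, the laws
$$\pi_t=P(X_{s+t}\in\cdot\mid A)$$
solve the forward equation. First take $s=0$ and let $A$ be the whole space. Lemma 3(b) shows that $X_t$ has the light law $\nu Q_t$ for every $t$. It follows that $\pi_0$ is light for every choice of $s$ and $A$. Lemma 3(b) now gives $\pi_t=\pi_0Q_t$ in general, which is the asserted Markov property. ∎

## 5. Existence and regularity

By (9) and Kolmogorov's extension theorem, for each $\mathfrak u$ there is a Markov process $X$ with kernels $Q_t$ and $X_0=\mathfrak u$. We write $P_{\mathfrak u}$ and $E_{\mathfrak u}$ for its probabilities and expectations.

**Lemma 4.** *Let $p\ge2$ be even and let $R,T<\infty$. There is a constant $C$ such that*
$$E_{\mathfrak u}\,d(X_s,X_{s+t})^p\le C\,t^{p/3}$$
*whenever $|\mathfrak u|\le R$, $0<t\le1$ and $t^{1/3}\le s\le T$.*

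*Proof.* Put $\varepsilon=t^{1/3}$ and $f(\mathfrak v)=\int d(\mathfrak v,\mathfrak v')^p\,Q_t(\mathfrak v,d\mathfrak v')$. By (9), the quantity to be bounded is $Q_{s-\varepsilon}Q_\varepsilon f(\mathfrak u)$.

Suppose that $\mathfrak v=(U,r,\mu)$ is partitioned into Borel sets $B_1,\dots,B_N$ of diameter at most $2\varepsilon$, with masses $y_1,\dots,y_N$. Let $(V,r')$ be the $t$-forest over $\mathfrak v$ before completion, and let $\alpha:V\to U$ be the ancestor map. For $v,w\in V$,
$$r(\alpha v,\alpha w)\le r'(v,w)\le r(\alpha v,\alpha w)+2t.$$
These inequalities show that we obtain a pseudometric on $U\sqcup V$ by putting $z\in U$ and $v\in V$ at distance $t+r(z,\alpha v)$. In it, every point of $B_i$ is within $t+2\varepsilon\le3\varepsilon$ of every point of $\alpha^{-1}B_i$. For either measure, bound the mass of a closed set by the total mass of the blocks that it meets. The definition of $d$ then gives
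$$d(\mathfrak v,V)\le3\varepsilon+\sum_{i=1}^N|Z_{B_i}-y_i|.$$

By (3), $Z_{B_i}-y_i$ has moment generating function $\exp\big(\beta ty_i\lambda^2/(1-\beta t\lambda)\big)$. Its $p$th moment is therefore a fixed linear combination of the terms $y_i^kt^{p-k}$ with $1\le k\le p/2$. Hence
$$\|Z_{B_i}-y_i\|_p\le C\sqrt{t(y_i+t)}=C\varepsilon\sqrt{\varepsilon(y_i+\varepsilon^3)}\le C\varepsilon(y_i+\varepsilon).$$
Minkowski's inequality now yields
$$f(\mathfrak v)\le C\varepsilon^p\,(1+|\mathfrak v|+\varepsilon N)^p.$$

Apply this when $\mathfrak v$ is the $\varepsilon$-forest over a space $\mathfrak w$, partitioned into its completed combs. Their number $N$ is Poisson with mean $|\mathfrak w|/(\beta\varepsilon)$, so $E(\varepsilon N)^p\le C(1+|\mathfrak w|)^p$. Together with (7), this gives
$$Q_\varepsilon f(\mathfrak w)\le C\varepsilon^p(1+|\mathfrak w|)^p.$$
Applying $Q_{s-\varepsilon}$ and using (7) once more proves the lemma. ∎

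We now prove the remaining assertions of the theorem.

**Step 1: positive times.** Let $0<a<1<T$. Lemma 4 covers all increments in $[a,T]$ of length at most $a^3$. The triangle inequality extends it to all increments in $[a,T]$, with a constant depending also on $a$. For even $p\geq4$, (B) gives a modification that is $\gamma$-Hölder on $[a,T]$ for every $\gamma<1/3-1/p$.

Letting $a\to0$ and $T,p\to\infty$, we obtain a modification that satisfies part 4. We use this modification from now on. Since the constants are uniform over $|\mathfrak v|\le R$, (B) also gives
$$\lim_{\delta\to0}\ \sup_{|\mathfrak v|\le R}P_{\mathfrak v}\big(w_{[a,T]}(\delta)>\eta\big)=0\qquad\text{for all }\eta>0.\tag{10}$$

**Step 2: the martingales.** Let $F=\Phi_\varphi$ with $\varphi\in C_b^1$. By (7), $M^F_t$ is well defined and integrable. By the Markov property and Lemma 3(a),
$$E_{\mathfrak u}\big[M^F_{s+t}-M^F_s\mid X_v,\ v\le s\big]=\Big(Q_tF-F-\int_0^tQ_v\Omega F\,dv\Big)(X_s)=0.$$
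So $M^F$ is a martingale.

**Step 3: time zero.** Fix $\mathfrak u$ and $\eta>0$. By (1), for sufficiently large $J$ and $c$, the nonnegative function
$$F=c\sum_{j\le J}\big(F_j-F_j(\mathfrak u)\big)^2\in\mathcal A$$
satisfies $F\ge1$ outside the $\eta$-ball around $\mathfrak u$. Also $F(\mathfrak u)=0$.

By Step 2, $F(X_t)+\int_0^t|\Omega F(X_s)|\,ds$ is a nonnegative submartingale under every $P_{\mathfrak v}$. Apply Doob's inequality along rational times, and use (7) and continuity on $(0,a]$. For $a\le1$ and $|\mathfrak v|\le|\mathfrak u|+1$ this gives
$$P_{\mathfrak v}\Big(\sup_{t\le a}d(X_t,\mathfrak u)>\eta\Big)\le F(\mathfrak v)+2\int_0^aQ_s|\Omega F|(\mathfrak v)\,ds\le F(\mathfrak v)+Ca,\tag{11}$$
where $C$ does not depend on $a$ or $\mathfrak v$.

Take $\mathfrak v=\mathfrak u$ and let $a\to0$. Since $\eta$ is arbitrary, $X$ is almost surely continuous at $0$. So $P_{\mathfrak u}$ is a solution carried by continuous paths. With Section 4, this proves part 1.

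**Step 4: dependence on the initial state.** Let $\mathfrak u_m\to\mathfrak u$. For $f_1,\dots,f_k\in C_b(\mathbb U)$, the Markov property and (6) show that $E_{\mathfrak v}[f_1(X_{t_1})\cdots f_k(X_{t_k})]$ is continuous in $\mathfrak v$. So the finite-dimensional distributions converge. Moreover,
$$w_{[0,T]}(\delta)\le2\sup_{t\le a}d(X_t,\mathfrak u)+w_{[a,T]}(\delta).$$
Since $F(\mathfrak u_m)\to0$, the bounds (10) and (11) give
$$\lim_{\delta\to0}\limsup_{m\to\infty}P_{\mathfrak u_m}\big(w_{[0,T]}(\delta)>3\eta\big)\le Ca.$$
Let $a\to0$. By (C), $P_{\mathfrak u_m}\Rightarrow P_{\mathfrak u}$ in $C([0,\infty),\mathbb U)$, and hence in $D([0,\infty),\mathbb U)$.

**Step 5: the strong Markov property.** It suffices to treat a bounded stopping time $\tau$. Let $A\in\mathcal F_{\tau+}$ and $f\in C_b(\mathbb U)$. At the discrete stopping times $\tau_k=2^{-k}(\lfloor2^k\tau\rfloor+1)$, the Markov property gives
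$$E_{\mathfrak u}[f(X_{\tau_k+t});A]=E_{\mathfrak u}[Q_tf(X_{\tau_k});A].$$
Let $k\to\infty$. By path continuity and (6), the same identity holds at $\tau$. This completes part 2.

**Step 6: arbitrary initial laws.** By Step 4, the mixture $P_\nu$ is well defined. By Step 2 and (7), $M^F\mathbf 1_{\{|X_0|\le R\}}$ is a $P_\nu$-martingale. This process is $M^F$ stopped at the time $\sigma_R$ that equals $\infty$ if $|X_0|\le R$ and $0$ otherwise. Since $\sigma_R\uparrow\infty$, the law $P_\nu$ is a local solution. It is the only one by Section 4.

Finally, $E_\nu f(X_t)=\nu(Q_tf)$ is weakly continuous in $\nu$ by (6). This proves part 3 and completes the proof of the theorem. ∎

## 6. Three by-products

Three further results of [4] can be read off from the kernel. They were not used above.

**Branching and cluster structure** (compare [4, Theorem 4]). The descendants of disjoint parts of $U$ are independent, because the Poisson processes of their ancestors are. For $0<h\le t$, condition on $X_{t-h}$ and truncate the distances of $X_t$ at $2h$. The result consists of a Poisson number, with mean $2|X_{t-h}|/(bh)$, of independent combs of depth $h$ at mutual distance $2h$.

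**Feynman–Kac duality** (compare [4, Theorem 2]). Let $(\kappa_t)$ be Kingman's coalescent on $\{1,\dots,n\}$, started from singletons, with merger rate $b$ per pair. Let $\kappa_t(i)$ be the block of $i$, and let $T_{ij}$ be the time at which $i$ and $j$ merge. Then
$$E_{\mathfrak u}\Phi_\varphi(X_t)=E\Big[e^{\,b\int_0^t\binom{|\kappa_s|}2ds}\int\varphi\Big(\big(r(z_{\kappa_t(i)},z_{\kappa_t(j)})+2(t\wedge T_{ij})\big)_{i<j}\Big)\prod_{c\in\kappa_t}\mu(dz_c)\Big].$$
To see this, condition on the first merger. The exponential weight cancels the exponential factor in the law of the holding time. So the right side satisfies the recursion (8), which determines it by induction on $n$.

**The Kolmogorov–Yaglom limit** (compare [4, Theorem 6(c)]). Let $|\mathfrak u|>0$. Conditioned to be nonempty, the $t$-forest over $\mathfrak u$ is a single comb with probability tending to $1$ as $t\to\infty$. The intensity $dx\,dh/(\beta h^2)$ is invariant under $(x,h)\mapsto(x/t,h/t)$. So $X_t$, conditioned on $|X_t|>0$ and with mass and distances divided by $t$, converges in total variation to the comb of depth $1$.

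## References

1. A. Blancas, S. Gufler, S. Kliem, V. C. Tran, A. Wakolbinger, *Evolving genealogies for branching populations under selection and competition*, arXiv:2106.16201.
2. F. Boenkost, F. Foutel-Rodier, E. Schertzer, *The genealogy of nearly critical branching processes in varying environment*, arXiv:2207.11612.
3. D. A. Dawson, *Measure-valued Markov processes*, École d'Été de Probabilités de Saint-Flour XXI, Lecture Notes in Math. 1541, Springer, 1993.
4. A. Depperschmidt, A. Greven, *Genealogy-valued Feller diffusion*, arXiv:1904.02044.
5. A. Depperschmidt, A. Greven, P. Pfaffelhuber, *Marked metric measure spaces*, Electron. Commun. Probab. 16 (2011), 174–188.
6. A. Depperschmidt, A. Greven, P. Pfaffelhuber, *Duality and the well-posedness of a martingale problem*, arXiv:1904.01564.
7. F. Foutel-Rodier, *Vague convergence and method of moments for random metric measure spaces*, arXiv:2402.05097.
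8. F. Foutel-Rodier, E. Schertzer, *Convergence of genealogies through spinal decomposition with an application to population genetics*, Probab. Theory Related Fields 187 (2023).
9. P. K. Glöde, *Dynamics of genealogical trees for autocatalytic branching processes*, PhD thesis, Universität Erlangen-Nürnberg, 2012.
10. A. Greven, P. Pfaffelhuber, A. Winter, *Convergence in distribution of random metric measure spaces (Λ-coalescent measure trees)*, Probab. Theory Related Fields 145 (2009), 285–322.
11. A. Greven, P. Pfaffelhuber, A. Winter, *Tree-valued resampling dynamics: martingale problems and applications*, Probab. Theory Related Fields 155 (2013), 789–838.
12. S. Gufler, *Pathwise construction of tree-valued Fleming–Viot processes*, arXiv:1404.3682.
13. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
14. S. Kliem, A. Winter, *Evolving phylogenies of trait-dependent branching with mutation and competition. Part I: Existence*, arXiv:1705.03277.
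15. A. Lambert, G. Uribe Bravo, *The comb representation of compact ultrametric spaces*, arXiv:1602.08246.
16. L. Popovic, *Asymptotic genealogy of a critical branching process*, Ann. Appl. Probab. 14 (2004), 2120–2148.
17. D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
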